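# A short proof of the Jahnel–Külske theorem on nonergodic particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnel and Külske constructed interacting particle systems that have a unique translation-invariant stationary measure but are not ergodic. We give a short, complete proof of their theorem, for the same generator and under weaker hypotheses. The hard part, uniqueness, follows from one pointwise identity and a compactness argument. No Gibbs specification for the discrete system, no entropy density and no variational principle is used.

## 1. Previous results and what is new

Following a proposal of Maes and Shlosman [MS], Jahnel and Külske [JK14] cut the spin circle of a rotator model into $q$ arcs, as in [EKO]. They built a jump process whose law follows the rigid rotation of the discretised Gibbs measures. Their main theorem [JK14, Theorem 1.1] says that this process is well defined, has exactly one translation-invariant stationary measure, and is not ergodic.

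The simplest earlier proof that I know is due to Jahnel and Köppl [JKö24]. It is written for long-range models in $d=1,2$, and the authors note that it also applies to short-range models in $d\ge3$. They prove the rotation property by a more elementary method that needs no extra decay of the rates, and they do not need a Glauber term. Their route to uniqueness has three stages.

1. Construct a Gibbs specification $\gamma'$ for the discretised measures and prove that it is regular.
2. Show that translation-invariant stationary measures are Gibbs for $\gamma'$. This uses the dynamical Gibbs variational principle, which is the main theorem of [JKö23] and extends [Ho, Kü, JK19]. In [JK14] this stage takes up most of Sections 4 and 5.
3. Lift Gibbs measures for $\gamma'$ to the rotator model, using the static Gibbs variational principle.

**What is new.** Section 5 replaces all three stages by two short direct arguments. We show that the finite-volume density of a stationary measure with respect to a known one is, on average, almost insensitive to a single spin. We then multiply a *continuous-spin* Gibbs measure by this density and average over translations. Any limit point is the required lift.

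Sections 3 and 4 are streamlined versions of known steps, included so that the proof is complete. The use of Dobrushin's theorem and the flux computation come from [JK14]. That the rotation property needs no extra decay is due to [JKö24]. No lemma of these papers is used: the only outside inputs are the textbook results (T1)–(T3) below and the Krein–Milman theorem.

Section 5 also draws on classical ideas. Testing stationarity against the logarithm of a density is Holley's idea [Ho], taken to irreversible systems by Künsch [Kü]. The expression $\mathcal Lf/f$ is that of Donsker and Varadhan [DV]. Averaging a density over translations is familiar from the one-block estimate [GPV].

## 2. Setting and statement

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^{\mathbb Z^d}$ and $X=(\mathbb Z/q\mathbb Z)^{\mathbb Z^d}$, with $q\ge2$. Put $h=2\pi/q$ and $I_a=[(a-1)h,ah)$. The discretisation $T:\Omega\to X$ is defined by $(T\sigma)_i=a$ if $\sigma_i\in I_a$. The rotation $R_t$ adds $t$ to every spin. Both maps act on measures by push-forward.

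Translations are $(\theta_i\sigma)_j=\sigma_{i+j}$. The configuration $e_i$ equals $1$ at $i$ and $0$ elsewhere. On $X$ we write $\nabla_if=f(\cdot+e_i)-f$.

For a function $g$ on either space, $\|g\|$ is its supremum norm and $\delta_jg$ is its oscillation in the $j$th spin. Let $\mathcal D$ be the class of continuous $g$ with $\sum_j\delta_jg<\infty$. It is closed under sums, products, exponentials and reciprocals of positive functions. On $X$, continuous means quasilocal.

### The rotator model

Let $\Phi=(\Phi_A)$ be a continuous potential on $\Omega$, invariant under translations and under all $R_t$, with
$$\sum_{A\ni0}\Big(\|\Phi_A\|+\sum_j\delta_j\Phi_A\Big)<\infty. \tag{1}$$
Put $H_\Lambda=\sum_{A\cap\Lambda\ne\emptyset}\Phi_A$, $H_i=H_{\{i\}}$ and $M=e^{2\|H_0\|}$. By (1), $H_i\in\mathcal D$.

The kernel $\gamma_\Lambda$ resamples $\sigma_\Lambda$ with Lebesgue density proportional to $e^{-H_\Lambda}$. Let $\mathcal G$ be the set of Gibbs measures and $\mathcal G_\theta$ the set of translation-invariant ones. Both sets are preserved by $R_t$. The standing symmetry-breaking assumption of [JK14, §1.1] gives:

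**(S)** The extreme points of $\mathcal G_\theta$ are distinct measures $\mu_\varphi$, $\varphi\in\mathbb R/2\pi\mathbb Z$, with $R_t\mu_\varphi=\mu_{\varphi+t}$.

### Textbook results

**(T1)** [Ge, Theorem 1.33 and Chapters 4–5]. A probability measure $\mu$ lies in $\mathcal G$ if and only if $\mu\gamma_i=\mu$ for every site $i$. The set $\mathcal G_\theta$ is nonempty, convex and weakly compact.

**(T2)** Dobrushin's theorem [Ge, Theorems 8.7 and 8.20]. Consider a quasilocal specification with standard Borel spin space. Suppose that changing spin $j$ changes the conditional law of spin $i$ by at most $C_{ij}$ in total variation, where $\sup_i\sum_jC_{ij}<1$. Then there is exactly one Gibbs measure $\kappa$. Let $\tilde\kappa$ be Gibbs for a second specification whose kernel at each site $k$ is uniformly within $b_k$ of the first. Then, for bounded quasilocal $g$,
$$|\kappa(g)-\tilde\kappa(g)|\le\sum_{l,k}\delta_lg\;D_{lk}\,b_k,\qquad D=\sum_{n\ge0}C^n.$$

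**(T3)** [Li, Theorem I.3.9]. Let $c_i^\pm=c_0^\pm\circ\theta_i$ be nonnegative functions in $\mathcal D$ on $X$. Then the closure of
$$\mathcal Lf=\sum_{i,\pm}c_i^\pm\,\big(f(\cdot\pm e_i)-f\big),\qquad f\in\mathcal D, \tag{2}$$
generates a Markov semigroup $(S_t)$ on $C(X)$.

### The particle system

For $\eta\in X$, the *constrained model* has potential $\Phi$ and spins restricted to $\sigma_j\in I_{\eta_j}$. Let $C_{ij}$ be the supremum over $\eta$ of its Dobrushin coefficients. Call $q$ *fine* if $\bar c:=\sum_jC_{0j}<1$. For fine $q$, the constrained model has a unique Gibbs measure $\kappa^\eta$.

Multiplying $e^{-H_\Lambda}$ by $e^{H_i}$, for $\Lambda\ni i$, deletes exactly the terms $\Phi_A$ with $A\ni i$. Hence a probability measure $\mu$ is Gibbs if and only if
$$\mu(d\sigma)=e^{-H_i(\sigma)}\,d\sigma_i\;m(d\sigma_{i^c}), \tag{3}$$
where $m$ is a multiple of a Gibbs measure on the sites $i^c=\mathbb Z^d\setminus\{i\}$ for the potential $(\Phi_A)_{A\not\ni i}$.

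The same holds for constrained spins. So the constrained model with site $i$ deleted also has a unique Gibbs measure $\kappa_i^\eta$, which does not depend on $\eta_i$. In [JK14] it is called $\mu_{G\setminus i}[\eta_{G\setminus i}]$. Put
$$w_i(s,\eta)=\kappa_i^\eta\big(e^{-H_i(s,\cdot)}\big),\qquad W_i(\eta)=\int_{I_{\eta_i}}w_i(s,\eta)\,ds,\qquad \ell_i(\eta)=\frac{w_i(h\eta_i,\eta)}{W_i(\eta)},$$
where $H_i(s,\cdot)$ is $H_i$ with $\sigma_i$ set to $s$. Any two values of $w_i$ have ratio at most $M$. So the same is true of $W_i$, and $\ell_i\ge1/(hM)$.

The generator of [JK14] is $\mathcal L=L+\alpha K$, where
$$Lf=\sum_i\ell_i\nabla_if,\qquad Kf=\sum_{i,\pm}k_i^\pm\big(f(\cdot\pm e_i)-f\big).$$
The Glauber rates $k_i^\pm$ may be any nonnegative translation-invariant rates in $\mathcal D$ satisfying
$$W_i(\eta)\,k_i^+(\eta)=W_i(\eta+e_i)\,k_i^-(\eta+e_i). \tag{4}$$
We check below that the explicit choice in [JK14], $k_i^\pm=W_i(\cdot\pm e_i)$, qualifies.

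**Theorem.** *Under (1), all sufficiently large $q$ are fine. For every fine $q$ and every $\alpha\ge0$:*

**(a)** *$\mathcal L$ has quasilocal rates, and its closure generates a Markov semigroup $(S_t)$.*

**(b)** *$T$ is injective on $\mathcal G$, and $(T\mu)S_t=TR_t\mu$ for all $\mu\in\mathcal G$ and $t\ge0$.*

**(c)** *The translation-invariant stationary measures are exactly the measures $T\mu$ with $\mu\in\mathcal G_\theta$ rotation invariant.*

**(d)** *Under (S), the only translation-invariant stationary measure is $\frac1{2\pi}\int_0^{2\pi}T\mu_\varphi\,d\varphi$. Started from any of the translation-invariant measures $T\mu_\varphi$, the law of the process does not converge.*

Parts (a) and (d) contain [JK14, Theorem 1.1]. That theorem also assumes that $\Phi$ is differentiable, that $\alpha>0$, and that the oscillation sum in (1) and the condition $\bar c<1$ hold with exponential weights.

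## 3. The rates: proof of (a)

If two probability densities are proportional to $e^{-u}$ and $e^{-v}$, their ratio is at least $e^{-2\|u-v\|}$. Hence
$$\text{their total variation distance is at most }2\|u-v\|. \tag{5}$$
In particular,
$$C_{0j}\le2\sup_{|s|\le h}\|H_0(\cdot+se_j)-H_0\|\le2\delta_jH_0 .$$
The middle term tends to $0$ as $q\to\infty$, by uniform continuity. By dominated convergence $\bar c\to0$, so all large $q$ are fine. From now on $q$ is fine.

**Lemma 1.** *If $g\in\mathcal D$ on $\Omega$, then $\eta\mapsto\kappa^\eta(g)$ is in $\mathcal D$ on $X$.*

*Proof.* Write $\sigma=h\eta+u$, so that all constrained models live on the same space of configurations $u\in[-h,0)^{\mathbb Z^d}$. Suppose $\eta$ and $\zeta$ agree outside a set $V$, finite or not.

By (5), the two kernels at site $k$ differ by at most $b_k=2\sum_{j\in V}\delta_jH_k$. Also $|g(h\eta+u)-g(h\zeta+u)|\le\sum_{j\in V}\delta_jg$. So (T2) gives
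$$|\kappa^\eta(g)-\kappa^\zeta(g)|\le\sum_{j\in V}a_j,\qquad a_j=\delta_jg+2\sum_{l,k}\delta_lg\;D_{lk}\;\delta_jH_k .$$
Since $\sum_j\delta_jH_k=\sum_j\delta_jH_0<\infty$ and $\sum_kD_{lk}\le(1-\bar c)^{-1}$, we have $\sum_ja_j<\infty$. Taking $V=\{j\}$ gives summable oscillations. Taking $V$ to be the complement of a large box gives continuity. ∎

Formula (3) for $\kappa^\eta$ gives
$$W_i(\eta)=\frac h{\kappa^\eta(e^{H_i})},\qquad w_i(s,\eta)=\frac{\kappa^\eta(e^{H_i-H_i(s,\cdot)})}{\kappa^\eta(e^{H_i})}.$$
By Lemma 1 both are in $\mathcal D$ as functions of $\eta$. Hence so are $\ell_i=\sum_a1_{\{\eta_i=a\}}\,w_i(ha,\cdot)/W_i$ and the explicit Glauber rates, which clearly satisfy (4). These rates are translation invariant because $\kappa^\eta$ is unique.

Thus $\mathcal L$ has the form (2), with
$$c_i^+=\ell_i+\alpha k_i^+\ge 1/(hM),\qquad c_i^-=\alpha k_i^-,$$
and (T3) proves (a).

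We will also use that local functions form a core. For a function $f$ on $X$, let $f^\Lambda$ be $f$ with the spins outside $\Lambda$ set to $0$. If $f\in\mathcal D$, then $f^\Lambda\to f$ uniformly as $\Lambda\uparrow\mathbb Z^d$, and $\delta_if^\Lambda\le\delta_if$. So $\mathcal Lf^\Lambda\to\mathcal Lf$ uniformly, by dominated convergence.

## 4. Rotation: proof of (b)

Let $\sigma$ have law $\mu\in\mathcal G$. Put $\eta=T\sigma$ and $\nu_t=TR_t\mu$.

**Conditioning on $\eta$.** Given $\eta$ and $\sigma_{\Lambda^c}$, the law of $\sigma_\Lambda$ is $\gamma_\Lambda$ conditioned on $\prod_{j\in\Lambda}I_{\eta_j}$. This is the kernel of the constrained model. Countably many volumes and test functions determine the Gibbs property. So, almost surely, $\mu(\cdot\mid\eta)$ is a constrained Gibbs measure and hence equals $\kappa^\eta$. Therefore $\mu=\int\kappa^\eta\,T\mu(d\eta)$, and $T$ is injective on $\mathcal G$.

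The same argument for the measure $m$ in (3) gives $m=\int\kappa_i^\eta\;Tm(d\eta_{i^c})$. Consequently
$$(\sigma_i,\eta_{i^c})\ \text{ has law }\ w_i(s,\eta)\,ds\;Tm(d\eta_{i^c}). \tag{6}$$
In particular, given $\eta_{i^c}$, the law of $\eta_i$ is proportional to $W_i$. By (4), this implies $\nu_0(Kf)=0$ for local $f$. It also implies
$$T\mu\big(g(\cdot+ne_i)\big)\le M\,T\mu(g)\qquad\text{for all }g\ge0,\ n\in\mathbb Z,\ i\in\mathbb Z^d. \tag{7}$$

**The flux.** Let $f$ depend only on the spins in a finite set $\Lambda$, and let $0<t<h$. Rotation by $t$ raises $\eta_i$ by one on the event $E_i=\{\sigma_i\in[h\eta_i-t,h\eta_i)\}$, and otherwise leaves it unchanged. So
$$f(TR_t\sigma)-f(\eta)=\sum_{i\in\Lambda}1_{E_i}\nabla_if(\eta)$$
unless two of the events $E_i$, $i\in\Lambda$, occur.

Given the other spins, each spin has density at most $M/2\pi$. Hence $\mu(E_i\cap E_j)\le(Mt/h)^2$ for $i\neq j$. By (6) and uniform continuity of $H_i$,
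$$\mu(E_i\mid\eta)=\frac1{W_i(\eta)}\int_{h\eta_i-t}^{h\eta_i}w_i(s,\eta)\,ds=t\,\ell_i(\eta)+o(t),$$
uniformly in $\eta$. Therefore
$$\nu_t(f)-\nu_0(f)=t\,\nu_0(Lf)+o(t)=t\,\nu_0(\mathcal Lf)+o(t),$$
with an error that is uniform in $\mu\in\mathcal G$. Apply this to each $R_s\mu$. It shows that $s\mapsto\nu_s$ is weakly continuous and, by Riemann sums, that
$$\nu_t(f)-\nu_0(f)=\int_0^t\nu_s(\mathcal Lf)\,ds\qquad(t\ge0). \tag{8}$$

**Identifying the flow.** Local functions form a core, so (8) holds for every $f$ in the domain of the generator. For such $f$, the function $g_s=S_{t-s}f$ stays in the domain and has norm derivative $-\mathcal Lg_s$. By (8) and weak continuity,
$$\frac d{ds}\nu_s(g_s)=\nu_s(\mathcal Lg_s)-\nu_s(\mathcal Lg_s)=0 .$$
Hence $\nu_t(f)=\nu_0(S_tf)$, which proves (b). ∎

## 5. Stationary measures: proof of (c)

By (b), for $\mu\in\mathcal G_\theta$ the measure $T\mu$ is stationary if and only if $\mu$ is rotation invariant. It remains to show that every translation-invariant stationary measure $\nu$ lies in $T\mathcal G_\theta$.

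Fix a rotation-invariant $\mu_*\in\mathcal G_\theta$, obtained by averaging any element of $\mathcal G_\theta$ over rotations. Then $\pi=T\mu_*$ is stationary and satisfies (7). In particular, $\pi$ gives positive mass to every cylinder. For a cube $\Lambda$, let
$$f(\eta)=f_\Lambda(\eta)=\frac{\nu(\eta_\Lambda)}{\pi(\eta_\Lambda)}$$
be the ratio of the marginals on $\Lambda$. The probability measures $\nu$ and $f\pi$ agree on functions of $\eta_\Lambda$. All limits below are along cubes $\Lambda\uparrow\mathbb Z^d$.

**Lemma 2.** $\displaystyle\sum_{i\in\Lambda}\pi\big(|\nabla_if_\Lambda|\big)=o(|\Lambda|)$.

*Proof.* First, $f>0$. Indeed, if a pattern $\xi$ on $\Lambda$ has $\nu(\xi)=0$, then
$$0=\nu(\mathcal L1_\xi)\ge\nu(\xi-e_i)/(hM)\qquad\text{for every }i\in\Lambda .$$
Iterating, every pattern would have probability zero.

Put $r_i^\pm=f(\cdot\pm e_i)/f$ and $\psi(r)=r-1-\log r\ge0$. By (7),
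$$\nu(r_i^\pm)=\pi\big(f(\cdot\pm e_i)\big)\le M .$$
Directly from (2), we have the pointwise identity
$$\sum_{i\in\Lambda,\pm}c_i^\pm\,\psi(r_i^\pm)=\frac{\mathcal Lf}f-\mathcal L\log f .$$
Stationarity of $\nu$ gives $\nu(\mathcal L\log f)=0$. Stationarity of $\pi$ gives $(f\pi)(\mathcal Lf/f)=0$. Hence
$$\sum_{i\in\Lambda,\pm}\nu\big(c_i^\pm\psi(r_i^\pm)\big)=(\nu-f\pi)\Big(\frac{\mathcal Lf}f\Big)=\sum_{i\in\Lambda,\pm}(\nu-f\pi)\big(c_i^\pm\,(r_i^\pm-1)\big). \tag{9}$$

On the right we may replace $c_i^\pm$ by $c_i^\pm-(c_i^\pm)^\Lambda$, because $\nu-f\pi$ vanishes on functions of $\eta_\Lambda$. Both $\nu$ and $f\pi$ give $|r_i^\pm-1|$ mean at most $M+1$. So (9) is at most
$$2(M+1)\sum_{i\in\Lambda,\pm}\big\|c_i^\pm-(c_i^\pm)^\Lambda\big\|.$$
The rates are continuous and translation invariant. These norms are therefore bounded, and tend to $0$ as the distance from $i$ to $\Lambda^c$ grows. So the sum is $o(|\Lambda|)$. Since $c_i^+\ge1/(hM)$, we obtain
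$$\sum_{i\in\Lambda}\nu\big(\psi(r_i^+)\big)=o(|\Lambda|).$$

Finally, $\log r\le2(\sqrt r-1)$ gives $\psi(r)\ge(\sqrt r-1)^2$, and hence $(r-1)^2\le2(r+1)\psi(r)$. By Cauchy–Schwarz,
$$\sum_{i\in\Lambda}\pi\big(|\nabla_if|\big)=\sum_{i\in\Lambda}\nu\big(|r_i^+-1|\big)\le\Big(2(M+1)|\Lambda|\sum_{i\in\Lambda}\nu\big(\psi(r_i^+)\big)\Big)^{1/2}=o(|\Lambda|).\qquad∎$$

**Lemma 3.** *There is $\mu\in\mathcal G_\theta$ with $T\mu=\nu$.*

*Proof.* Define probability measures on $\Omega$ by
$$\rho_\Lambda=(f_\Lambda\circ T)\,\mu_*,\qquad\bar\rho_\Lambda(g)=\frac1{|\Lambda|}\sum_{i\in\Lambda}\rho_\Lambda(g\circ\theta_i).$$
By compactness, $\bar\rho_\Lambda$ has a weak limit point $\mu$. It is translation invariant, because we average over growing cubes.

*The measure $\mu$ is Gibbs.* Let $\hat f_i=\frac1q\sum_{n=0}^{q-1}f(\cdot+ne_i)$. Telescoping and (7) give
$$\pi\big(|f-\hat f_i|\big)\le qM\,\pi\big(|\nabla_if|\big).$$
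The function $\hat f_i\circ T$ does not depend on $\sigma_i$, and $\gamma_i$ is the conditional expectation under $\mu_*$ given $\sigma_{i^c}$. So for bounded $g$,
$$\big|\rho_\Lambda(g-\gamma_ig)\big|=\Big|\mu_*\Big(\big((f-\hat f_i)\circ T\big)\,(g-\gamma_ig)\Big)\Big|\le2qM\|g\|\;\pi\big(|\nabla_if|\big).$$
Apply this to $g\circ\theta_i$, use $\gamma_i(g\circ\theta_i)=(\gamma_0g)\circ\theta_i$, and average over $i\in\Lambda$. Lemma 2 gives $\bar\rho_\Lambda(g-\gamma_0g)\to0$. If $g$ is continuous then so is $\gamma_0g$, and hence $\mu\gamma_0=\mu$. By translation invariance and (T1), $\mu\in\mathcal G_\theta$.

*Its image is $\nu$.* Let $g$ be a local function on $X$. The measure $T\rho_\Lambda=f\pi$ agrees with $\nu$ on $\Lambda$, and $\nu$ is translation invariant. So $\rho_\Lambda(g\circ T\circ\theta_i)=\nu(g)$ for all but $o(|\Lambda|)$ sites $i\in\Lambda$. Hence $\bar\rho_\Lambda(g\circ T)\to\nu(g)$.

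Under the Gibbs measure $\mu$, almost surely no spin is an endpoint of an arc. So the bounded function $g\circ T$ is continuous $\mu$-almost everywhere, and weak convergence gives $\mu(g\circ T)=\nu(g)$. ∎

This proves (c).

## 6. Uniqueness and nonergodicity: proof of (d)

The map $\mu\mapsto\frac1{2\pi}\int_0^{2\pi}R_t\mu\,dt$ is affine and weakly continuous on the compact convex set $\mathcal G_\theta$. By (S), it sends every extreme point to $\frac1{2\pi}\int_0^{2\pi}\mu_\varphi\,d\varphi$. By the Krein–Milman theorem it is constant. So this mixture is the only rotation-invariant element of $\mathcal G_\theta$. By (c), its image under $T$ is the only translation-invariant stationary measure.

By (b), $(T\mu_\varphi)S_t=T\mu_{\varphi+t}$. This is $2\pi$-periodic in $t$. It is not constant, because the $\mu_\varphi$ are distinct and $T$ is injective on $\mathcal G$. Hence it does not converge as $t\to\infty$. ∎
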